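\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathcal H}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\title{Generalized Kac-Moody Lie algebras, automorphic denominators and a characterization of the Monster Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Every generalized Kac-Moody algebra has a denominator identity \cite{Bor88}, and in the best known examples the denominator is an automorphic form for an orthogonal group $O(n,2)$. We show that this can happen in only one way. Let $\g$ be a generalized Kac-Moody Lie algebra graded by a Lorentzian lattice of rank $n$, with at least one real simple root. Suppose that its denominator function is a holomorphic automorphic form, of any weight and for any arithmetic group. Then the weight is the singular weight $n/2-1$, the Weyl vector $\rho$ has norm zero, every imaginary simple root is a multiple of $\rho$, and there are infinitely many real simple roots (Theorem~\ref{thm:main}). In particular the denominator is never a cusp form. Nothing is assumed about the zeros of the form or about the root multiplicities.

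The main application is a characterization of Borcherds' two basic examples \cite{Bor90}, \cite{Bor92}. Suppose that $\g$ has a real simple root, that its root lattice is even, unimodular and Lorentzian, and that its denominator transforms under the full modular group, with poles at the cusps now permitted. Then, modulo its center, $\g$ is the Monster Lie algebra or the fake Monster Lie algebra (Theorem~\ref{thm:mons}). The rank, the weight, the Leech lattice and the coefficients of $j$ all come out of the proof.

The question behind these results is Borcherds' problem of finding the generalized Kac-Moody algebras with automorphic denominator (\cite[Problem 16.2]{Bor98}; see the introduction of \cite{SWW}). Such algebras are the natural successors of the affine Lie algebras. Work on the problem has followed two lines. The first concerns automorphic products of singular weight. These have been classified, in increasing generality, by N. Scheithauer \cite{Sch}, by T. Driscoll-Spittler, N. Scheithauer and J. Wilhelm \cite{DSW}, and by K. Sun, H. Wang and B. Williams \cite{WW}, \cite{SWW}. In all of this work singular weight is a hypothesis. We prove that for Lie algebras with a real root it is a consequence of automorphy, so that these classifications apply with no assumption on the weight (Corollary~\ref{cor:prod}).

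The second line begins with the work of A. Feingold and I. Frenkel \cite{FF} and was developed by V. Gritsenko and V. Nikulin \cite{GN1}, \cite{GN2}; see also \cite{Bor95} and \cite{HM}. One starts from a hyperbolic Kac-Moody algebra and adds imaginary simple roots until the denominator becomes automorphic. The added roots are allowed to be odd, so the result is in general a superalgebra. We prove that odd roots can never be avoided, for $E_{10}$ or for any other hyperbolic algebra. In fact every open cone in the Weyl chamber contains infinitely many even and infinitely many odd simple roots (Theorem~\ref{thm:super}).

The proof starts from an observation used in \cite{Jur}. Imaginary simple roots of negative norm are never orthogonal to other imaginary simple roots, so they enter the denominator identity linearly, as the generators of a free Lie algebra enter Witt's formula. Hence far out in the Weyl chamber all Fourier coefficients of the denominator have the same sign. A real root, however, makes the form vanish at the cusp $0$. We show that such a form either has singular weight or has coefficients of both signs in every open cone (Theorem~\ref{thm:sign}).

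That the coefficients of a cusp form change sign is classical; see \cite{KKP}, and \cite{CGK} for Siegel forms. Those statements do not suffice here, since the Weyl group already produces both signs. What is needed is a change of sign inside one chamber. Our lower bound for the coefficients is an elementary substitute for the equidistribution of expanding horospheres. The covering radius argument in Section 5 reverses the one by which J. Conway found the simple roots of $II_{25,1}$ \cite[Ch.~27]{CS}. Remarks in Sections 4 and 5 show that the hypothesis of a real root cannot be dropped from Theorem~\ref{thm:main}, and that a finite list can be expected only after restricting the group or the zeros of the form.

\section{Lorentzian generalized Kac-Moody algebras}

\subsection{The algebra associated to a family of simple roots}

Let $V$ be a real vector space of dimension $n\geq 2$ with a symmetric bilinear form of signature $(n-1,1)$. Let $L\subset V$ be a lattice on which the form is rational. We write $x^2=(x,x)$ and fix a Euclidean norm $|\cdot|$ on $V$. A vector is {\it timelike} if $x^2<0$ and {\it null} if $x^2=0$. Let $C$ be one of the two cones of timelike vectors. If $x,y\in\overline C$ are nonzero then $(x,y)\leq 0$, with equality only if $x$ and $y$ lie on the same null ray. For $x^2\neq0$ let $r_x$ be the reflection $z\mapsto z-2(z,x)x/x^2$.

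Consider an at most countable family $(\alpha_i)_{i\in I}$ in $L$ and a vector $\rho\in V$ satisfying the following conditions:
\begin{description}
\item[(L1)] $(\alpha_i,\alpha_j)\leq0$ for $i\neq j$, and $2(\alpha_i,\alpha_j)/\alpha_i^2\in\Z$ whenever $\alpha_i^2>0$.
\item[(L2)] Each vector occurs finitely often in the family, and there is $v\in C$ with $(\alpha_i,v)<0$ for all $i$.
\item[(L3)] $(\rho,\alpha_i)=-\alpha_i^2/2$ whenever $\alpha_i^2>0$.
\end{description}

\noindent{\bf Definition 1}: The {\it Lorentzian generalized Kac-Moody algebra} $\g$ with simple roots $\alpha_i$ and Weyl vector $\rho$ is the generalized Kac-Moody algebra of the matrix $((\alpha_i,\alpha_j))$ (see \cite{Bor88}, \cite[Section 2]{Jur}), graded by $L$ so that $\deg e_i=\alpha_i=-\deg f_i$.

\medskip
The simple root $\alpha_i$ is {\it real} if $\alpha_i^2>0$ and {\it imaginary} otherwise. By {\bf L2} the imaginary simple roots lie in $\overline C$. Let $m(\gamma)$ be the number of $i$ with $\alpha_i=\gamma$. The Weyl group $W$ is generated by the reflections in the real simple roots. The {\it Weyl chamber} $D$ is the interior of the set of $x\in C$ with $(x,\alpha_i)<0$ for all real $\alpha_i$.

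\begin{lemma}\label{lem:height}
There is $c>0$ such that $(\alpha_i,v)\leq -c|\alpha_i|$ for all $i$. In particular $v\in D$.
\end{lemma}

\noindent{\it Proof\/}: Otherwise $(\alpha_i,v)/|\alpha_i|\to0$ along a sequence of simple roots. Bounded subsets of $L$ are finite, so $|\alpha_i|\to\infty$. By {\bf L3}, $\alpha_i^2$ is at most a constant times $|\alpha_i|$. A limit point of the $\alpha_i/|\alpha_i|$ is therefore a nonzero vector $y\in v^\perp$ with $y^2\leq0$. But $v^\perp$ is positive definite. $\square$

\subsection{The denominator function}

By Lemma~\ref{lem:height}, a vector $\alpha\in L$ is a sum of simple roots in only finitely many ways. So the degree $\alpha$ part of the subalgebra generated by the $e_i$ has finite dimension $\mult(\alpha)$, and the denominator identity (\cite{Bor88}, \cite[Section 2]{Jur}) can be specialized to $L$. It becomes
\begin{equation}\label{eq:denom}
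\Phi:=e^\rho\prod_{\alpha}(1-e^\alpha)^{\mult(\alpha)}
=\sum_{w\in W}\det(w)\sum_\gamma\eta(\gamma)\,e^{w(\rho+\gamma)}.
\end{equation}
Here $\eta(\gamma)=\sum_T(-1)^{|T|}$, summed over the finite sets $T\subset I$ that index mutually orthogonal imaginary simple roots with sum $\gamma$. We call $\Phi=\sum a(\lambda)e^\lambda$ the {\it denominator function} of $\g$. Its {\it support} is the set of $\lambda$ with $a(\lambda)\neq0$.

\begin{lemma}\label{lem:coef}
\begin{description}
\item[(a)] $a(w\lambda)=\det(w)a(\lambda)$ for $w\in W$.
\item[(b)] If $(\lambda,\alpha_i)<0$ for all real $\alpha_i$, then $a(\lambda)=\eta(\lambda-\rho)$. In particular $a(\rho)=1$.
\item[(c)] If $\gamma$ is timelike then $\eta(\gamma)=-m(\gamma)$. For a null ray $R\subset\overline C$ we have
$\sum_{\gamma\in R}\eta(\gamma)e^\gamma=\prod_{0\neq\gamma\in R}(1-e^\gamma)^{m(\gamma)}$.
\end{description}
\end{lemma}

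\noindent{\it Proof\/}: Part (a) is read off from (\ref{eq:denom}). If $\eta(\gamma)\neq0$ then $(\rho+\gamma,\alpha_i)<0$ for all real $\alpha_i$, by {\bf L1} and {\bf L3}. If $w\neq1$, there is a real $\alpha_i$ such that $-w^{-1}\alpha_i$ is a sum of real simple roots, and then $(w(\rho+\gamma),\alpha_i)>0$. So only $w=1$ contributes in (b). For (c), two or more imaginary simple roots are mutually orthogonal exactly when they lie on one null ray. $\square$

\medskip
We will also use the standard fact that, for $w\in W$,
\begin{equation}\label{eq:wrho}
w\rho-\rho=\sum_{\alpha_i\ \mathrm{real}}n_i\alpha_i\quad\mbox{with integers }n_i\geq0 .
\end{equation}

\section{Automorphic forms}

\subsection{Forms on the tube domain}

Let $U$ be the lattice $\Z^2$ with norm $(r,s)^2=-2rs$, and put $M=L\oplus U$. Embed the tube domain $\HH=V+iC$ in $M\otimes\mathbb C$ by $Z\mapsto\tilde Z=(Z,1,Z^2/2)$. A subgroup $G$ of index two in $O(M\otimes\R)$ acts on $\HH$ by the rule $g\tilde Z=j(g,Z)\widetilde{gZ}$. Pairing $\tilde Z$ with its conjugate gives
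\begin{equation}\label{eq:im}
(\im gZ)^2=(\im Z)^2/|j(g,Z)|^2 .
\end{equation}
An element with constant factor $j=c>0$ fixes the line through $(0,0,1)$. It acts by $Z\mapsto y+c^{-1}hZ$, where $y\in V$ and $h\in O(V)$ preserves $C$. The translations $t_xZ=Z+x$ have $j=1$. The exchange of the two coordinates of $U$ is the inversion
$$\iota Z=2Z/Z^2,\qquad j(\iota,Z)=Z^2/2 .$$
Put $u_x=\iota t_x\iota$. If $x^2\neq0$ then
\begin{equation}\label{eq:u}
j(u_x,Z)=1+(x,Z)+x^2Z^2/4=x^2(Z+\iota x)^2/4 .
\end{equation}
As rational maps of $V\otimes\mathbb C$, the derivative of $u_x$ at $0$ is the identity, and the derivative of $\iota$ at $z$ is $(2/z^2)r_z$.

For $k\in\Q$ write $(\Phi|g)(Z)=j(g,Z)^{-k}\Phi(gZ)$. A change in the branch of $j^{-k}$ multiplies this by a constant of absolute value one.

\medskip
\noindent{\bf Definition 2}: A holomorphic function $\Phi$ on $\HH$ is an {\it automorphic form of weight $k$} if it has the following two properties.
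\begin{description}
\item[(A1)] There are a subgroup $\Gamma$ of finite index in $G\cap O(M)$ and an integer $N\geq1$ such that $(\Phi|\gamma)^N=\Phi^N$ for all $\gamma\in\Gamma$.
\item[(A2)] There is $B>0$ such that $|(\Phi|g)(iv)|\leq B\|g\|^B$ for all $g\in G$.
\end{description}

Thus multiplier systems of finite order are allowed. Condition {\bf A2}, moderate growth, is equivalent to holomorphy at the cusps. For $n\geq3$ it follows from {\bf A1} by the Koecher principle \cite{BB}. A form of weight $0$ is constant.

The group $\Gamma$ contains $t_x$ and $u_x$ for all $x$ in some sublattice $L_0\subset L$ of finite index. Put $e^\lambda(Z)=\exp(-2\pi i(\lambda,Z))$. Both $\Phi$ and $\Phi'=\Phi|\iota$ are periodic, so they have absolutely convergent expansions
$$\Phi=\sum a(\lambda)e^\lambda,\qquad \Phi'=\sum a'(\mu)e^\mu .$$
The exponents lie in a lattice commensurable with $L$, and by {\bf A2} they lie in $\overline C$. We say that $\Phi$ {\it vanishes at $0$} if $a'(0)=0$.

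The next lemma is well known (cf.\ \cite{Bor95}). We include a proof which covers all weights and multipliers.

\begin{lemma}\label{lem:sing}
If $\Phi$ is a nonconstant automorphic form with $a(\lambda)=0$ for all timelike $\lambda$, then $k=n/2-1$ and $n\geq3$.
\end{lemma}

\noindent{\it Proof\/}: The Laplacian $\nabla^2$ of the bilinear form annihilates $\Phi$. By Kelvin's theorem it also annihilates $j(g,Z)^{1-n/2}\Phi(gZ)$ for each $g\in G$. Take $g=u_xt_y$ with $x,y\in L_0$ and $x^2\neq0$. Put $z=y+\iota x$, $P=(Z+z)^2$ and $s=k-n/2+1$. By {\bf A1} and (\ref{eq:u}),
$$0=\nabla^2(P^s\Phi)=4sP^{s-1}\,(k\Phi+\partial_{Z+z}\Phi),$$
where $\partial$ denotes the directional derivative. If $s\neq0$, varying $y$ gives $\partial_y\Phi=0$ for all $y\in L_0$, so $\Phi$ is constant. Hence $s=0$. Since $k\neq0$, we have $n\geq3$. $\square$

\subsection{Signs of the Fourier coefficients}

For a smooth function $\chi$ with compact support in $C$, let $f_\chi$ be the Schwartz function on $V$ such that
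$$\int_V e^\lambda(X+iv)f_\chi(X)\,dX=\chi(\lambda)\quad\mbox{for all }\lambda\in V .$$
For a function $\Psi$ of polynomial growth on $V+iv$ put
$$\Lambda_\chi(\Psi)=\int_V\Psi(X+iv)f_\chi(X)\,dX .$$
If $\Psi=\sum b(\lambda)e^\lambda$ converges absolutely then $\Lambda_\chi(\Psi)=\sum b(\lambda)\chi(\lambda)$.

\begin{lemma}\label{lem:cancel}
Let $\Phi$ be an automorphic form that vanishes at $0$, and let $\chi$ be as above. Then for every $A>0$,
$$\sum_\lambda a(\lambda)\chi(t\lambda)=O(t^A)\quad\mbox{as }t\to0^+ .$$
\end{lemma}

\noindent{\it Proof\/}: Write $Z=X+iv$. The sum equals $\int\Phi(tZ)f_\chi(X)\,dX$. Below, $c$ and $K$ denote positive constants independent of $t$ and $X$, which may change from line to line. By {\bf A2}, $|\Phi(tZ)|\leq Kt^{-K}(1+|X|)^K$ for $t\leq1$. Since $f_\chi$ is a Schwartz function, the region $|X|>t^{-1/10}$ contributes $O(t^A)$.

For the remaining region we use the expansion of $\Phi'$. Write a vector $y\in V$ as $sv+y'$ with $y'\in v^\perp$ and $y'^2=-r^2v^2$, $r\geq0$, and put $\delta(y)=s-r$. Then $y\in\delta(y)v+\overline C$. For $y\in C$ we have
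$$\delta(y)=(s^2-r^2)/(s+r)\geq c\,|y^2|/|y| .$$
Since $a'(0)=0$, the expansion of $\Phi'$ gives
\begin{equation}\label{eq:decay}
|\Phi'(Z')|\leq Ke^{-c\,\delta(\im Z')}\quad\mbox{whenever }\delta(\im Z')\geq1 .
\end{equation}
Decomposing $X$ in the same way, we find $Z^2=v^2(s-r+i)(s+r+i)$. Hence
$$|v^2|\leq|Z^2|\leq K(1+|X|)^2 .$$
So $Y=\im\iota Z$ satisfies $|Y|\leq K(1+|X|)$ and, by (\ref{eq:im}), $|Y^2|\geq c(1+|X|)^{-4}$. It follows that $\delta(Y)\geq c(1+|X|)^{-5}$. Now $\iota(tZ)=\iota(Z)/t$. For $|X|\leq t^{-1/10}$ we therefore have $\delta(\im\iota(tZ))\geq ct^{-1/2}$, and for small $t$ the bound (\ref{eq:decay}) gives
$$|\Phi(tZ)|=|t^2Z^2/2|^{-k}\,|\Phi'(\iota(tZ))|\leq Kt^{-2|k|}e^{-ct^{-1/2}} .$$
This region also contributes $O(t^A)$. $\square$

\begin{theorem}\label{thm:sign}
Let $\Phi$ be an automorphic form of weight $k$, with real Fourier coefficients, that vanishes at $0$. Assume that $a(\lambda_0)\neq0$ for some timelike $\lambda_0$. Let $\Omega\subset C$ be any nonempty open cone. Then there is $c>0$ such that, for both signs and all large $R$,
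$$\sum_{\lambda\in\Omega,\ R/2\leq|\lambda|\leq R}\max(\pm a(\lambda),0)\ \geq\ cR^k .$$
\end{theorem}

\noindent{\it Proof\/}: We use elements of $\Gamma$ to carry the single coefficient $a(\lambda_0)$ far out into $\Omega$.

Fix $x\in L_0\cap C$. For $y\in C$, the map $-r_y$ is the point reflection at $y$ of the hyperbolic space $C/\R_{>0}$. So as $y$ runs over $C$, the vector $r_xr_y\lambda_0$ takes every direction in $C$. Since $\Omega$ is open, we can choose $y\in L_0\cap C$ such that $h=r_xr_y$ satisfies $h\lambda_0\in\Omega$.

For large integers $l$ put
$$\gamma_l=u_xt_{ly}\in\Gamma,\qquad z_l=ly+\iota x,\qquad x_l=\iota z_l,\qquad c_l=x^2z_l^2/4>0 .$$
Then $x_l\to0$, $c_l\to\infty$ and $c_{l+1}/c_l\to1$. By (\ref{eq:u}),
$$j(\gamma_l,Z)=x^2(Z+z_l)^2/4=c_l\,j(u_{x_l},Z).$$
Hence $p_l=\gamma_lu_{-x_l}$ has constant factor $c_l$, and
$$p_lZ=y_l+c_l^{-1}h_lZ\quad\mbox{with }y_l\in V,\ h_l\in O(V).$$
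Differentiating $p_lu_{x_l}=\iota t_x\iota t_{ly}$ at $0$ gives $h_l=r_{x+\iota(ly)}r_y$, so $h_l\to h$. By {\bf A1} there are constants $\epsilon_l$ of absolute value one such that
\begin{equation}\label{eq:move}
(\Phi|u_{-x_l})(Z)=\epsilon_l\,c_l^{-k}\,\Phi(y_l+c_l^{-1}h_lZ).
\end{equation}
Here we choose the branches so that $\Phi|u_{-x_l}\to\Phi$ pointwise.

Let $d=|h\lambda_0|$. Choose a smooth function $\psi$ with $0\leq\psi\leq1$, equal to $1$ near $h\lambda_0$, with compact support in
$$\{\lambda\in\Omega : 0.9\,d<|\lambda|<1.1\,d\}.$$
Choose a smooth $\chi$ with $0\leq\chi\leq1$ and $\chi(\lambda_0)=1$, supported in a small ball about $\lambda_0$. We take the ball so small that it contains no other exponent of $\Phi$, and that $\chi\circ h_l^{-1}\leq\psi$ for large $l$.

Apply $\Lambda_\chi$ to (\ref{eq:move}). By {\bf A2}, applied to $u_{-x_l}t_X$, the left side of (\ref{eq:move}) is bounded on $V+iv$ by a polynomial in $|X|$ that does not depend on $l$. By dominated convergence,
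$$\Lambda_\chi(\Phi|u_{-x_l})\longrightarrow\Lambda_\chi(\Phi)=a(\lambda_0).$$
The right side of (\ref{eq:move}) gives
$$\epsilon_lc_l^{-k}\sum_\lambda a(\lambda)\,e^\lambda(y_l)\,\chi(c_l^{-1}h_l^{-1}\lambda),$$
and $|e^\lambda(y_l)|=1$. Therefore, for large $l$,
$$\sum_\lambda|a(\lambda)|\,\psi(\lambda/c_l)\ \geq\ \tfrac12|a(\lambda_0)|\,c_l^k .$$
On the other hand $\sum a(\lambda)\psi(\lambda/c_l)=o(c_l^k)$ by Lemma~\ref{lem:cancel}. Adding and subtracting, we obtain
$$\sum_\lambda\max(\pm a(\lambda),0)\,\psi(\lambda/c_l)\ \geq\ \tfrac18|a(\lambda_0)|\,c_l^k$$
for both signs and large $l$. For each large $R$ there is an $l$ with $0.6R\leq dc_l\leq0.9R$. All nonzero terms of the last sum then have $\lambda\in\Omega$ and $R/2\leq|\lambda|\leq R$. $\square$

\section{Algebras with automorphic denominator}

\subsection{The structure theorem}

\noindent{\bf Definition 3}: A Lorentzian generalized Kac-Moody algebra is {\it automorphic} if its denominator function is the Fourier expansion of an automorphic form.

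\begin{lemma}\label{lem:mirror}
Let $\Phi$ be an automorphic form with $\Phi\circ r_\alpha=-\Phi$ for some $\alpha\in V$ of positive norm. Then $\Phi$ vanishes at $0$.
\end{lemma}

\noindent{\it Proof\/}: The form $\Phi$ is zero on the set of $Z\in\HH$ orthogonal to $\alpha$. This set is preserved by $\iota$, so $\Phi'$ is zero on it as well. Choose $y\in C\cap\alpha^\perp$. Then $a'(0)=\lim_{s\to\infty}\Phi'(isy)=0$. $\square$

\begin{theorem}\label{thm:main}
Let $\g$ be an automorphic Lorentzian generalized Kac-Moody algebra with at least one real simple root. Then:
\begin{enumerate}
\item The rank $n$ is at least $3$, and $\Phi$ has weight $n/2-1$.
\item The Weyl vector $\rho$ is a nonzero null vector in $\overline C$, and every imaginary simple root is a positive multiple of $\rho$. Thus
\begin{equation}\label{eq:shape}
\Phi=\sum_{w\in W}\det(w)\,e^{w\rho}\prod_{t>0}(1-e^{t\,w\rho})^{m(t\rho)} .
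\end{equation}
\item There are infinitely many real and infinitely many imaginary simple roots.
\end{enumerate}
\end{theorem}

\noindent{\it Proof\/}: By Lemma~\ref{lem:coef}(a) and Lemma~\ref{lem:mirror}, $\Phi$ vanishes at $0$. It is nonzero and odd under a reflection, so it is not constant. By Lemma~\ref{lem:height} there is an open cone $\Omega$ whose closure, apart from the origin, lies in $D$. If $\lambda\in\Omega$ is large then $\lambda-\rho$ is timelike, and Lemma~\ref{lem:coef} gives
$$a(\lambda)=-m(\lambda-\rho)\leq0 .$$
By Theorem~\ref{thm:sign} this is possible only if $a(\lambda)=0$ for all timelike $\lambda$. Lemma~\ref{lem:sing} now gives part 1.

Since $a(\rho)=1$, the vector $\rho$ is a rational null vector in $\overline C$. It is nonzero by {\bf L3}. Suppose that $\alpha$ is an imaginary simple root which is not a multiple of $\rho$. If $\alpha$ is null, replace it by the shortest simple root on its ray. Then $\rho+\alpha$ is timelike, and $a(\rho+\alpha)=-m(\alpha)\neq0$ by Lemma~\ref{lem:coef}. This contradiction proves the first assertion of part 2, and (\ref{eq:shape}) follows from (\ref{eq:denom}).

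By (\ref{eq:shape}) the support of $\Phi$ consists of vectors $t\,w\rho$, with $t\geq1$ in a discrete set. In the notation of (\ref{eq:wrho}),
\begin{equation}\label{eq:level}
-(t\,w\rho,\rho)=t\sum n_i\alpha_i^2/2 .
\end{equation}
If there were finitely many real simple roots, then only finitely many vectors of the support could have a given nonzero inner product with $\rho$. But since $n\geq3$, there is a rational $\kappa\in\rho^\perp$ that is not a multiple of $\rho$. The Eichler transformation
\begin{equation}\label{eq:eich}
E_\kappa(z)=z+(z,\rho)\kappa-(z,\kappa)\rho-\tfrac12\kappa^2(z,\rho)\rho
\end{equation}
is a rational unipotent isometry fixing $\rho$. Some positive power of it lies in $\Gamma$ and so preserves the support. For a real simple root $\alpha$, the vector $r_\alpha\rho=\rho+\alpha$ lies in the support, is not orthogonal to $\rho$, and has an infinite orbit under this power. So there are infinitely many real simple roots.

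Finally, choose a rational null vector $\nu$ with $(\rho,\nu)=-1$. Then $\rho$, $\nu$ and $U$ span a copy of $(U\oplus U)\otimes\Q$. On it $SL_2\times SL_2$ acts in the usual way, moving the points $Z=\tau\nu+\sigma\rho$ by M\"obius transformations of $\tau$ and $\sigma$. It follows that
\begin{equation}\label{eq:F}
F(\tau)=\lim_{\sigma\to i\infty}\Phi(\tau\nu+\sigma\rho)=q\prod_{t>0}(1-q^t)^{m(t\rho)},\qquad q^t=e^{2\pi it\tau},
\end{equation}
is a modular form of weight $k$, with a multiplier, for a subgroup of finite index in $SL_2(\Z)$. It vanishes at $\infty$. So it decays faster than any power of $\im\tau$ as $\tau$ descends to a rational point equivalent to $\infty$. A nonzero entire function of $\tau$ cannot do this. Hence the product in (\ref{eq:F}) is infinite. $\square$

\medskip
In particular the imaginary simple roots of $\g$ are mutually orthogonal. This is the extreme opposite of the hypothesis under which \cite[Theorem 5.1]{Jur} produces free subalgebras. The Monster Lie algebra satisfies that hypothesis, and it escapes Theorem~\ref{thm:main} only because its denominator has a pole at the cusp.

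\medskip
\noindent{\bf Remark}: The real root is needed. Let $E=\sum b(\lambda)e^\lambda$ be the Siegel Eisenstein series of degree $2$ and weight $4$, so that $n=3$. Its coefficients are nonnegative integers and $b(0)=1$. The Maass relations \cite{EZ} give $b(2\lambda)\geq8b(\lambda)$ for $\lambda\neq0$. Thus $2E(2Z)-E(Z)$ has constant term $1$, and its other coefficients are integers $\leq0$. By the generalized Witt formula \cite[Proposition 5.1]{Jur}, its part along each null ray is a product $\prod(1-e^\gamma)^{m(\gamma)}$ with integers $m(\gamma)\geq0$. By Lemma~\ref{lem:coef} it is the denominator of an algebra with no real roots. Its weight is not singular.

\subsection{Applications to automorphic products and to hyperbolic algebras}

Wang and Williams \cite{WW} proved that a holomorphic automorphic product (in the sense of \cite{Bor98}) of singular weight on an even lattice of signature $(n,2)$, $n\geq3$, has only simple zeros, and that its existence implies $n\leq26$. Sun, Wang and Williams \cite{SWW} proved that, up to conjugation, there are exactly $27$ such products on lattices of the form $U\oplus U\oplus K$, and that they occur only for $n\in\{3,4,6,8,10,12,14,18,26\}$. Part 1 of Theorem~\ref{thm:main} therefore gives the following.

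\begin{corollary}\label{cor:prod}
Let $\g$ be an automorphic Lorentzian generalized Kac-Moody algebra with a real simple root, whose denominator is an automorphic product of any weight. Then $3\leq n\leq26$ and the zeros of the denominator are simple. If the product is defined on a lattice $U\oplus U\oplus K$, then up to conjugation it is one of the $27$ products of \cite{SWW}. $\square$
\end{corollary}

Part 3 of Theorem~\ref{thm:main} gives a second consequence.

\begin{corollary}\label{cor:hyp}
No symmetrizable hyperbolic Kac-Moody algebra can be enlarged to an automorphic generalized Kac-Moody Lie algebra by adding imaginary simple roots. The same holds for any nonempty finite system of real simple roots satisfying {\bf L1--L3}. $\square$
\end{corollary}

For superalgebras we can be more precise. Take a nonempty system of real simple roots satisfying {\bf L1--L3}. Following \cite{GN1} and \cite{GN2}, an {\it automorphic correction} of it is an automorphic form
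$$\Phi=\sum_{w\in W}\det(w)\Big(e^{w\rho}-\sum_{0\neq\gamma\in L\cap\overline D}\mu(\gamma)\,e^{w(\rho+\gamma)}\Big),\qquad\mu(\gamma)\in\Z .$$
In the corresponding superalgebra a timelike $\gamma$ is an even simple root of multiplicity $\mu(\gamma)$ if $\mu(\gamma)>0$, and an odd simple root of multiplicity $-\mu(\gamma)$ if $\mu(\gamma)<0$.

\begin{theorem}\label{thm:super}
Let $\Phi$ be an automorphic correction of weight $k$. Assume that $k\neq n/2-1$ or that $\rho$ is timelike; the latter holds for every hyperbolic Kac-Moody algebra. Let $\Omega\subset D$ be a nonempty open cone. Then $\Omega$ contains infinitely many even and infinitely many odd simple roots. For each parity, the number of them with $|\gamma|\leq R$, counted with multiplicity, is at least $cR^k$ for some $c>0$ and all large $R$.
\end{theorem}

\noindent{\it Proof\/}: The proof of Lemma~\ref{lem:coef}(b) shows that $a(\rho)=1$ and $a(\rho+\gamma)=-\mu(\gamma)$. Some timelike coefficient is nonzero, either by Lemma~\ref{lem:sing} or because $a(\rho)=1$. By Lemma~\ref{lem:mirror}, $\Phi$ vanishes at $0$. Apply Theorem~\ref{thm:sign} to an open cone $\Omega'$ whose closure, apart from the origin, lies in $\Omega$. All large $\lambda\in\Omega'$ satisfy $\lambda-\rho\in\Omega$. $\square$

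\section{The Monster and fake Monster Lie algebras}

The Monster Lie algebra has root lattice $U$. Its simple roots are $(1,-1)$ and the vectors $(1,s)$, $s\geq1$, with multiplicity $c(s)$, where $j=\sum c(s)q^s$. Its denominator function is $j(\sigma)-j(\tau)$, and it is the quotient by the center of the algebra of Definition 1 (\cite{Bor92}, \cite[Theorem 6.1]{Jur}).

For a positive definite even lattice $K$ write vectors of $K\oplus U$ as $(\kappa,r,s)$, and put
$$\beta_\kappa=(\kappa,1,\kappa^2/2-1)\qquad(\kappa\in K).$$
The fake Monster Lie algebra is obtained in the same way when $K$ is the Leech lattice \cite{Bor90}. Its simple roots are the $\beta_\kappa$ and the positive integral multiples of $\rho=(0,0,1)$, each multiple occurring $24$ times. Its denominator $\Phi_{12}$ is an automorphic form of weight $12$ for $G\cap O(M)$ \cite{Bor95}.

\begin{theorem}\label{thm:mons}
Let $\g$ be a Lorentzian generalized Kac-Moody algebra with a real simple root, whose simple roots generate an even unimodular lattice $L$. Assume that the denominator function of $\g$ is the Fourier expansion of a holomorphic function on $\HH$ satisfying {\bf A1}, for some weight $k$, with $\Gamma=G\cap O(M)$. Then the quotient of $\g$ by its center is the Monster Lie algebra or the fake Monster Lie algebra.
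\end{theorem}

\noindent{\it Proof\/}: Let $\alpha$ be a real simple root. By {\bf L1} and unimodularity, $2\alpha/\alpha^2\in L$. Both $\alpha^2$ and $4/\alpha^2$ are thus positive even integers, so $\alpha^2=2$. Since $n\equiv2\pmod 8$, there are two cases.

\medskip
\noindent{\it Case 1\/}: Assume $n=2$.
Then $L=U$, and we write $e^{(r,s)}=p^rq^s$ with $p=e^{2\pi i\sigma}$, $q=e^{2\pi i\tau}$. The vectors of norm $2$ are $\pm(1,-1)$. By {\bf L2} only one of them is a simple root, and we may take it to be $(1,-1)$. The imaginary simple roots $(r,s)$ then satisfy $0\leq r\leq s$, and $\rho=(b,b+1)$ for some $b$. Put
$$E(q)=\prod_{s\geq1}(1-q^s)^{m(0,s)}=\sum_{s\geq0}E_sq^s,$$
$$S(p,q)=E(q)-\sum_{1\leq r\leq s}m(r,s)p^rq^s .$$
By (\ref{eq:denom}) and Lemma~\ref{lem:coef}(c),
$$\Phi=p^bq^{b+1}S(p,q)-q^bp^{b+1}S(q,p)=\sum_{r\geq0}\phi_r(\tau)\,p^{b+r},$$
where $\phi_0=q^{b+1}E(q)$ and, for $r\geq1$,
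\begin{equation}\label{eq:rows}
\phi_r=-E_{r-1}q^b+\sum_{1\leq s<r}m(s,r-1)\,q^{b+s}-\sum_{s\geq r}m(r,s)\,q^{b+1+s}.
\end{equation}
If $b\geq0$ then $\Phi$ is holomorphic at the cusp of $SL_2(\Z)\times SL_2(\Z)$. Then $\g$ is automorphic, contrary to part 1 of Theorem~\ref{thm:main}. So $b<0$.

By {\bf A1}, $\Phi(\sigma,-1/\tau)=\epsilon\,(\tau/i)^k\Phi(\sigma,\tau)$ for a constant $\epsilon$ of absolute value one. The coefficients of $\Phi$ are real, so $\epsilon=\pm1$. Hence
\begin{equation}\label{eq:S}
\phi_r(iy)=\epsilon\,y^{-k}\phi_r(i/y)\qquad(y>0).
\end{equation}
Let $r\geq1$ and $y\to0$. The left side of (\ref{eq:S}) is bounded above, because only finitely many coefficients in (\ref{eq:rows}) are positive. If $E_{r-1}\neq0$, the right side is asymptotic to $-\epsilon E_{r-1}y^{-k}e^{2\pi|b|/y}$. Therefore $\epsilon E_s\geq0$ for all $s\geq0$. Since $E_0=1$ we have $\epsilon=1$. If $s$ were least with $m(0,s)\neq0$, then $E_s=-m(0,s)$ would be negative. So $E=1$ and $\phi_0=q^{b+1}$. Equation (\ref{eq:S}) for $r=0$ now forces $b=-1$ and $k=0$.

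Each $\phi_r$ is thus invariant under $SL_2(\Z)$. By (\ref{eq:rows}), $\phi_1=-q^{-1}+O(q)$, so $\phi_1=744-j$ and $m(1,s)=c(s)$ for $s\geq1$. For $r\geq2$ the function $\phi_r$ has no pole, so it is constant and $m(r,s)=0$. These are the simple roots of the Monster Lie algebra.

\medskip
\noindent{\it Case 2\/}: Assume $n\geq10$.
Now {\bf A2} is automatic, and Theorem~\ref{thm:main} applies. The inner product of $\rho$ with a real simple root is $-1$, and with an imaginary simple root it is $0$. So $\rho$ is a primitive null vector of $L$. We may write $L=K\oplus U$ with $\rho=(0,0,1)$, where $K$ is even, unimodular and positive definite of rank $d=n-2$. Every real simple root is of the form $\beta_\kappa$.

The group $O^+(L)$ of isometries of $L$ preserving $C$ lies in $\Gamma$, so it permutes the support of $\Phi$. By (\ref{eq:level}), the vectors of the support having inner product $-1$ with $\rho$ are exactly the $\rho+\alpha$ with $\alpha$ a real simple root. The transformations $E_\kappa$ of (\ref{eq:eich}), $\kappa\in K$, belong to $O^+(L)$, fix $\rho$, and permute the $\beta_\kappa$ transitively. Hence every $\beta_\kappa$ is a simple root. Since
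$$(\beta_\kappa,\beta_{\kappa'})=2-(\kappa-\kappa')^2/2,$$
condition {\bf L1} shows that $K$ has no vectors of norm $2$.

We claim that the closed balls of radius $\sqrt2$ about the points of $K$ cover $K\otimes\R$. For $x\in K\otimes\R$ the null vector $\xi_x=(x,1,x^2/2)$ satisfies
$$(\xi_x,\beta_\kappa)=1-(x-\kappa)^2/2 .$$
If the claim is false, there is a nonempty open set of $x$ for which all these inner products are negative. The group $O^+(L)$ acts on hyperbolic space with finite covolume, so the orbit of the ray of $\rho$ is dense among all null rays in $\overline C$. Some vector $\lambda$ in the support of $\Phi$ is therefore a positive multiple of one of these $\xi_x$. By Lemma~\ref{lem:coef}(b), $\eta(\lambda-\rho)\neq0$, so $\lambda$ is a multiple of $\rho$. But $(\xi_x,\rho)=-1$. This proves the claim.

Since $K$ has covolume $1$, a ball of radius $\sqrt2$ must have volume
$$(2\pi)^{d/2}/(d/2)!\geq1 .$$
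This number is less than $0.3$ for $d=32$, and it decreases from there on. So $d\in\{8,16,24\}$. The only even unimodular lattice of these ranks without vectors of norm $2$ is the Leech lattice \cite[Ch.~12, 16]{CS}. Hence $n=26$ and $k=12$.

Take $\nu=(0,1,0)$ in (\ref{eq:F}). Then $F$ transforms with weight $12$, and a character, under all of $SL_2(\Z)$. Only integral powers of $q$ occur in $F$, and the conjugates of $\tau\mapsto\tau+1$ generate $SL_2(\Z)$, so the character is trivial. Therefore $F=\Delta=q\prod_{t\geq1}(1-q^t)^{24}$, and $m(t\rho)=24$ for all integers $t\geq1$. These are the simple roots of the fake Monster Lie algebra. $\square$

\medskip
\noindent{\bf Remark}: The full modular group is needed in Theorem~\ref{thm:mons}. For a positive integer $c$, the automorphic form $\Phi_{12}(Z)-c\,\Phi_{12}(2Z)$ has the shape (\ref{eq:shape}), with
$$F=\Delta(\tau)\Big(1-cq\prod_{t\geq1}(1+q^t)^{24}\Big).$$
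By the generalized Witt formula the second factor is $\prod(1-q^t)^{m_t}$ with integers $m_t\geq0$. So this form is the denominator of an automorphic algebra with the same real simple roots as the fake Monster Lie algebra, and with $m(t\rho)=24+m_t$. These algebras form an infinite family, all of the kind described by Theorem~\ref{thm:main}.

\end{document}
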